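\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Orb}{\operatorname{Orb}_{c_1;c_2}}
\newcommand{\Tr}{\operatorname{Trace}}

\begin{document}

\title{Stability of equilibria for the $\so(4)$ free rigid body\\ by sums of three squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the classification, by type and by stability, of the equilibria of the $\so(4)$ free rigid body on regular adjoint orbits. It rests on a family of constants of motion that are sums of three squares. When the squares are real, stability reduces to intersecting a sphere with an ellipsoid in $\mathbb R^3$. The same family splits the linearization, so that the type of an equilibrium is read from the roots of one quadratic polynomial. It is also shown that every point of the stable curves of equilibria is unstable.
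\end{abstract}

\section{Introduction}

The aim of this note is to obtain the long axis--short axis theorem for the $\so(4)$ free rigid body from the picture that proves the classical one: a sphere cut by an ellipsoid. The theorem is that of Birtea, Ca\c{s}u, Ratiu, and Turhan \cite[Theorems 5.2--5.7]{BCRT}. A regular adjoint orbit has four equilibria in each of three Cartan subalgebras $\ft_1,\ft_2,\ft_3$. Those in $\ft_3$ are stable of center-center type, and those in $\ft_2$ are unstable of center-saddle type. In $\ft_1$ one pair is always stable, while the other passes from saddle-saddle through focus-focus to center-center as the orbit varies. Any further equilibria form curves, which are stable as sets. All of this is proved in Theorems \ref{t1}--\ref{curves}.

To each Cartan equilibrium we attach two constants of motion that vanish there and are sums of squares of three complex linear forms. If the forms are real for one of them, its zero set is a copy of $\mathbb R^3$. In it the other constants of motion cut out a sphere and an ellipsoid, whose extreme axes lie in $\ft_1$ and $\ft_3$. This gives every stability statement at once, including the degenerate ones. The two constants also have linearizations of rank two, which gives all the eigenvalues. We need no normal form theorem, no definiteness test for Hessians, and no machine computation.

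Three points differ from \cite{BCRT}. First, at the transition from focus-focus to center-center, \cite[Theorem 5.3(v)]{BCRT} leaves stability on the orbit open and asserts instability in $\so(4)$. The equilibrium is in fact stable, as Izosimov \cite{Iz15} showed by algebraic geometry; here it needs no separate argument. Second, on certain orbits the linearization at a $\ft_2$-equilibrium has no eigenvalue off the imaginary axis, so instability does not follow from the type. We supply a direct argument. Third, Theorem \ref{drift} shows that drift along the curves always occurs. This answers the question in \cite[Remark 5.1]{BCRT}. Izosimov announced such instability in all dimensions, but reports a proof only under a non-resonance hypothesis \cite[\S2.1]{Iz14}.

The closest earlier work is Izosimov's treatment of $\so(n)$ by compatible Poisson brackets \cite{Iz14} and by spectral curves \cite{Iz15}. The pairs $(\mu_\pm,\tau_\pm)$ below are the intersection points of his parabolic diagrams, and the criterion in terms of these points is his. What we add is its elementary derivation for $n=4$. Feh\'er and Marshall \cite{FM}, for the system \eqref{spins} below, and Birtea and Ca\c{s}u \cite{BC} proved stability in the non-degenerate cases by finding constants of motion with definite Hessian. Tonkonog \cite{To} deduced non-degeneracy, outside the focus-focus case, from the bifurcation diagrams of Oshemkov \cite{Os}; our splitting of the tangent space is akin to his. The constants of motion we use are Manakov's \cite{Ma}, and the quadrics of low rank among them are familiar from the complex geometry of the problem \cite{Ha,AvM}.

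\section{Coordinates and adjoint orbits}

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ unless stated otherwise, and $l,l'$ run from $1$ to $4$. We write the elements of $\so(4)$ as
\[
M=\begin{bmatrix}0&-x_3&x_2&y_1\\ x_3&0&-x_1&y_2\\ -x_2&x_1&0&y_3\\ -y_1&-y_2&-y_3&0\end{bmatrix},\qquad x,y\in\mathbb R^3 .
\]
The map $M\mapsto(x+y,x-y)$ turns the commutator into the vector product in each factor. The Lie-Poisson vector field $\dot M=[M,\nabla F]$ of a function $F$ is
\begin{equation}\label{XF}
\dot x=x\times F_x+y\times F_y,\qquad \dot y=y\times F_x+x\times F_y .
\end{equation}
It vanishes for the Casimir functions $C_1=\frac12(|x|^2+|y|^2)$ and $C_2=x\cdot y$. We write $F\equiv G$ if $F-G$ is a linear combination of $C_1$ and $C_2$.

The regular adjoint orbits are the compact symplectic manifolds $\Orb=\{C_1=c_1,\ C_2=c_2\}$ with $c_1>|c_2|$. Let $M^i_{\xi,\eta}$ be the point with $(x_i,y_i)=(\xi,\eta)$ and all other coordinates zero. For fixed $i$ these points form a Cartan subalgebra $\ft_i$, and
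\[
\ft_i\cap\Orb=\{\pm M^i_{a,b},\ \pm M^i_{b,a}\},\qquad\text{where}\quad a^2+b^2=2c_1,\quad ab=c_2,\quad a>|b| .
\]
At these four points the tangent space $\ker \mathbf dC_1\cap\ker\mathbf dC_2$ of the orbit is $T=\{x_i=y_i=0\}$.

\section{Constants of motion and equilibria}

Let $J=\operatorname{diag}(\lambda_l)$, where $\lambda_1>\lambda_2>\lambda_3>\lambda_4$ and $\lambda_3+\lambda_4>0$. The numbers $A_l=\lambda_l^2$ then satisfy $A_1>A_2>A_3>A_4$. The rigid body equation is
\begin{equation}\label{body}
\dot M=[M,\Omega],\qquad M=J\Omega+\Omega J .
\end{equation}
Its Hamiltonian and Mishchenko's constant of motion \cite{Mi} are
\[
H=\frac12\sum_i\Big(\frac{x_i^2}{\lambda_j+\lambda_k}+\frac{y_i^2}{\lambda_i+\lambda_4}\Big),\qquad
I=\sum_i\big((A_j+A_k)x_i^2+(A_i+A_4)y_i^2\big).
\]
Indeed, $I=-\Tr(J^2M^2)$ and $[\Omega,J^2]=[M,J]$, so $\dot I=-\Tr(M^2[M,J])=0$.

For $\mu\in\mathbb C$ put
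\[
d_l=A_l-\mu,\qquad p_i=d_id_4,\qquad q_i=d_jd_k,\qquad P=p_iq_i=d_1d_2d_3d_4,
\]
\[
F_\mu=\sum_i(p_ix_i^2+q_iy_i^2).
\]
One member of this family is essentially $H$. Let $\sigma>0$ and $\sigma_3$ be the first and third elementary symmetric functions of the $\lambda_l$, and set
\[
\mu_0=-\sigma_3/\sigma,\qquad w_0=\sigma^{-2}\prod_{l<l'}(\lambda_l+\lambda_{l'}).
\]
Since $\sigma(A_l-\mu_0)=\prod_{l'\ne l}(\lambda_l+\lambda_{l'})>0$, we have $\mu_0<A_4$ and
\begin{equation}\label{mu0}
p_i(\mu_0)=w_0\frac{\lambda_i+\lambda_4}{\lambda_j+\lambda_k},\qquad
q_i(\mu_0)=w_0\frac{\lambda_j+\lambda_k}{\lambda_i+\lambda_4}.
\end{equation}
Hence $F_{\mu_0}=2w_0(\sigma H-C_1)$. Moreover $\partial_\mu F_\mu=I+2(2\mu-\sum A_l)C_1$, so
\begin{equation}\label{affine}
F_\mu\equiv 2\sigma w_0H+(\mu-\mu_0)I .
\end{equation}
Given $w$ with $w^2=P(\mu)$, choose square roots $s_l$ of $d_l$ with $s_1s_2s_3s_4=w$. We obtain the constant of motion
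\begin{equation}\label{squares}
Q_{\mu,w}:=F_\mu-2wC_2=\sum_i(s_is_4\,x_i-s_js_k\,y_i)^2 .
\end{equation}

Call $\mu$ \emph{outer} if it is real and not in $(A_4,A_1)$. In that case the $s_l$ are all real or all purely imaginary, and at most one vanishes. The three linear forms in \eqref{squares} are then real and non-zero, so the zero set of $Q_{\mu,w}$ is the three-dimensional space
\[
S_{\mu,w}=\{x_i=s_js_k\,r_i,\ y_i=s_is_4\,r_i\mid r\in\mathbb R^3\}.
\]
Its $i$th coordinate axis is its intersection with $\ft_i$. With $m_i=p_i+q_i$, we have on $S_{\mu,w}$
\begin{equation}\label{ellipsoid}
\partial_\mu F_\mu=P'(\mu)|r|^2,\qquad C_2=w|r|^2,\qquad 2C_1=m_1r_1^2+m_2r_2^2+m_3r_3^2 .
\end{equation}
Here $P'(\mu)\ne0$, because the zeros of $P'$ lie in $(A_4,A_1)$. Also $0<m_1<m_2<m_3$, because
\[
m_2-m_1=(A_1-A_2)(A_3-A_4),\qquad m_3-m_2=(A_1-A_4)(A_2-A_3).
\]
By \eqref{mu0}, the outer value $\mu_0$ gives the two spaces
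\[
\fs_\pm:=S_{\mu_0,\pm w_0}=\Big\{\frac{x_i}{\lambda_j+\lambda_k}=\pm\frac{y_i}{\lambda_i+\lambda_4},\ i=1,2,3\Big\}.
\]

To find the equilibria, define $u,v\in\mathbb R^3$ by
\[
x_i=\sqrt{q_i(\mu_0)}\,(u_i+v_i),\qquad y_i=\sqrt{p_i(\mu_0)}\,(u_i-v_i),
\]
so that $\fs_+=\{v=0\}$ and $\fs_-=\{u=0\}$. Thus $(u+v,u-v)$ are the coordinates of $\widetilde M=D^{-1/2}MD^{-1/2}$, where $D=\operatorname{diag}(A_l-\mu_0)$. (This substitution comes from the bi-Hamiltonian description of the body \cite{Bo}.) By \eqref{mu0}, $\sigma\Omega=M+w_0D^{-1}MD^{-1}$. Therefore \eqref{body} becomes
\[
\frac{d}{dt}\widetilde M=[\widetilde M^2,E]=[\widetilde M,E\widetilde M+\widetilde ME],\qquad E=\frac{w_0}{\sigma}D^{-1}=\operatorname{diag}(e_l),
\]
with $e_1<e_2<e_3<e_4$. In terms of vector products this reads
\begin{equation}\label{spins}
\dot u=u\times Bv,\qquad \dot v=v\times Bu,
\end{equation}
where $B=\operatorname{diag}(\beta_i)$ and $\beta_i=e_j+e_k-e_i-e_4$. From $\beta_j^2-\beta_i^2=4(e_j-e_i)(e_4-e_k)$ we get $\beta_1^2<\beta_2^2<\beta_3^2$. The system \eqref{spins} conserves $|v|$ and $Bu\cdot v$. For every permutation $(i,j,k)$, of sign $\epsilon_{ijk}$, it gives
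\begin{equation}\label{linear}
\frac{d}{dt}(\beta_ju_i+\beta_kv_i)=\epsilon_{ijk}(\beta_k^2-\beta_j^2)\,u_kv_j .
\end{equation}

\begin{thm}
The set of equilibria of \eqref{body} is $\ft_1\cup\ft_2\cup\ft_3\cup\fs_+\cup\fs_-$.
\end{thm}

\begin{proof}
By \eqref{spins} and \eqref{linear}, a point is an equilibrium if and only if $u_kv_j=0$ for all $j\neq k$. This means that $u=0$, or $v=0$, or both lie on the same coordinate axis.
\end{proof}

\section{Nonlinear stability}

Stability of a point or of a compact set is meant in the sense of Lyapunov. In the statements below, \emph{stable} means stable in $\so(4)$, hence also on the orbit. \emph{Unstable} means unstable on the orbit, hence also in $\so(4)$.

\begin{prop}\label{stab}
Let $\mu$ be outer and $0\ne M_e\in S_{\mu,w}$. Let $Z\subset S_{\mu,w}$ be the intersection of the sphere $|r|=\mathrm{const}$ and the ellipsoid $\sum m_ir_i^2=\mathrm{const}$ through $M_e$. Then each connected component of $Z$ is stable. In particular, $M_e$ is stable if it lies in $\ft_1\cup\ft_3$.
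\end{prop}

\begin{proof}
By \eqref{ellipsoid}, $Z$ is the zero set in $\so(4)$ of the non-negative proper constant of motion
\[
Q_{\mu,w}+\big(\partial_\mu F_\mu-\partial_\mu F_\mu(M_e)\big)^2+\big(C_1-C_1(M_e)\big)^2 .
\]
Its sublevel sets form a basis of invariant neighborhoods of $Z$. As $Z$ has at most two components, each is stable. If $M_e$ is on the longest or the shortest axis of the ellipsoid, then $Z=\{\pm M_e\}$.
\end{proof}

Now fix $M_e=M^i_{\xi,\eta}$ on a regular orbit, so that $\xi^2\ne\eta^2$. Let $\mu_+,\mu_-$ be the roots of the quadratic polynomial
\[
\varphi(\mu)=\xi^2p_i(\mu)-\eta^2q_i(\mu)=(\xi^2-\eta^2)(\mu-\mu_+)(\mu-\mu_-).
\]
We call them the \emph{roots of $M_e$}. Define $\tau_\pm$ by
\begin{equation}\label{tau}
p_i(\mu_\pm)=\tau_\pm\eta^2,\qquad q_i(\mu_\pm)=\tau_\pm\xi^2 .
\end{equation}
Since $p_i$ and $q_i$ have no common zero, $\tau_\pm\ne0$. Let $Q_\pm$ be the function \eqref{squares} for $\mu=\mu_\pm$ and $w=\tau_\pm\xi\eta$. Its $i$th summand is $\tau_\pm(\eta x_i-\xi y_i)^2$, so $Q_\pm$ and $\mathbf dQ_\pm$ vanish at $M_e$. By Proposition \ref{stab},
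\begin{equation}\label{outer}
\text{an equilibrium in $\ft_1\cup\ft_3$ with an outer root is stable.}
\end{equation}

The vector fields of $H$ and $I$ commute and vanish at $M_e$, so their linearizations on $T$ commute. The equilibrium is \emph{non-degenerate} if these linearizations span a Cartan subalgebra of $\mathfrak{sp}(T)$. Equivalently, they are independent and some real combination of them has four distinct eigenvalues \cite[\S1.8]{BF}. The type is center-center, center-saddle, saddle-saddle, or focus-focus according as these eigenvalues form two imaginary pairs, an imaginary and a real pair, two real pairs, or lie off both axes.

\begin{prop}\label{spec}
For $g,h\in\mathbb R$, the linearization on $T$ of the vector field of $h\sigma w_0H+\frac12gI$ has characteristic polynomial
\begin{equation}\label{char}
\prod_{\pm}\Big(\zeta^2+(\xi^2-\eta^2)^2\,\tau_\pm\,\big(g+h(\mu_0-\mu_\mp)\big)^2\Big).
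\end{equation}
\end{prop}

\begin{proof}
The roots are distinct for generic $(\xi,\eta)$, so by continuity we may assume $\mu_+\neq\mu_-$. We complexify $T$. Let $L_\pm$ be the linearization of the vector field of $\frac12Q_\pm$, and drop the subscript for the moment. Put
\[
z_j=(x_j,y_j),\quad z_k=(x_k,y_k),\quad \ell_j=(s_js_4,-s_ks_i),\quad \ell_k=(s_ks_4,-s_is_j),
\]
so that $Q|_T=(\ell_j\cdot z_j)^2+(\ell_k\cdot z_k)^2$. Since $\mathbf dQ(M_e)=0$, equation \eqref{XF} gives
\[
L(z_j,z_k)=\big(-(\ell_k\cdot z_k)N\ell_k,\ (\ell_j\cdot z_j)N\ell_j\big),\qquad N=\begin{bmatrix}\xi&\eta\\ \eta&\xi\end{bmatrix}.
\]
The image of $L$ has the basis $(N\ell_k,0)$, $(0,N\ell_j)$, in which $L$ acts as $\left[\begin{smallmatrix}0&-n\\ n&0\end{smallmatrix}\right]$, where
\[
n=\ell_j\cdot N\ell_k=\xi s_js_k(d_i+d_4)-\eta s_is_4(d_j+d_k).
\]
By \eqref{tau} and $s_1s_2s_3s_4=\tau\xi\eta$,
\begin{equation}\label{n}
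n^2=\tau\varphi'(\mu)^2=\tau(\xi^2-\eta^2)^2(\mu_+-\mu_-)^2\neq0 .
\end{equation}
Thus $L_+$ and $L_-$ are diagonalizable of rank two, and $T$ is the direct sum of the symplectic planes $\operatorname{im}L_+$ and $\ker L_+$.

The operator $L_-$ commutes with $L_+$ and is infinitesimally symplectic. So it preserves both planes and has trace zero on each. Being diagonalizable of rank two, it vanishes on one of them. Suppose it vanishes on $\ker L_+$. Commuting traceless $2\times2$ matrices are proportional, so $L_-$ is a multiple of $L_+$, and $Q_-|_T$ is a multiple of $Q_+|_T$. But the coefficients $p_j,q_j,p_k,q_k$ of $Q|_T$ are the entries of the non-zero matrix $(d_i,d_4)^t(d_j,d_k)$. Even up to a factor they determine the ratio $d_i:d_4$, and hence $\mu$. This contradicts $\mu_+\ne\mu_-$.

Therefore each of $L_+,L_-$ acts on one of the two planes and vanishes on the other. By \eqref{affine}, the operator in the statement is
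\[
\frac{\big(g+h(\mu_0-\mu_-)\big)L_+-\big(g+h(\mu_0-\mu_+)\big)L_-}{\mu_+-\mu_-},
\]
and \eqref{char} follows from \eqref{n}.
\end{proof}

The type can now be read from \eqref{char}.
\begin{itemize}
\item If the roots are real and distinct, the two linear forms $g+h(\mu_0-\mu_\mp)$ are independent, so $M_e$ is non-degenerate. Each root contributes a center if $\tau>0$ and a saddle if $\tau<0$.
\item If the roots are not real, $(g,h)\mapsto g+h(\mu_0-\mu_-)$ is a bijection onto $\mathbb C$, so $M_e$ is non-degenerate of focus-focus type.
\item If the roots coincide, \eqref{char} is always a square, so $M_e$ is degenerate.
\end{itemize}
By Lyapunov's theorem, an eigenvalue with positive real part implies instability. Taking $g=0$, we see that, for either labeling of the roots,
\begin{equation}\label{unstable}
M_e\text{ is unstable if }\ \tau_+(\mu_0-\mu_-)^2\notin[0,\infty).
\end{equation}
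This condition holds whenever the roots are not real. Otherwise $\vartheta=\tau_+/(\mu_+-\mu_0)^2$ would be positive, and $\mu_+$ would be a zero of the real polynomial $p_i(\mu)-\vartheta\eta^2(\mu-\mu_0)^2$. This polynomial has degree at most two, is positive at $\mu_0$, and is non-positive at $A_4$. Its zeros are therefore real, a contradiction.

It remains to locate the roots. They are the solutions of
\[
R_i(\mu):=q_i(\mu)/p_i(\mu)=\kappa,\qquad \kappa:=\xi^2/\eta^2\in[0,\infty]\setminus\{1\}.
\]
The function $R_i$ takes each value twice on the Riemann sphere, counted with multiplicity, and $R_i(\infty)=1$. Consider two arcs of $\mathbb R\cup\{\infty\}$: the \emph{inner arc} $[A_3,A_2]$, and the \emph{outer arc} from $A_1$ through $\infty$ to $A_4$. On both, $R_i$ is continuous with values in $[0,\infty]$. By \eqref{tau} and the signs of the $d_l$, an outer root has $\tau>0$. An inner root has $\tau<0$ if $i=1,2$, and $\tau>0$ if $i=3$.

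\paragraph{Equilibria in $\ft_1$.}
The function $R_1=d_2d_3/(d_1d_4)$ is $0$ at both ends of the inner arc, $\infty$ at both ends of the outer arc, and negative on the rest of the real line. Let $\alpha_1$ be its maximum on the inner arc and $\alpha_2$ its minimum on the outer arc. Counting multiplicities, $R_1$ takes each value in $[0,\alpha_1]$ twice on the inner arc and each value in $[\alpha_2,\infty]$ twice on the outer arc. Hence $0<\alpha_1<\alpha_2\le1$. The roots are both inner for $\kappa\le\alpha_1$, not real for $\alpha_1<\kappa<\alpha_2$, and both outer for $\kappa\ge\alpha_2$. In the first two cases \eqref{unstable} applies, since $\mu_0$ is not inner. In the third case \eqref{outer} applies.

The roots coincide exactly for $\kappa=\alpha_1,\alpha_2$. These two numbers are therefore the zeros of the discriminant of $q_1-\kappa p_1$,
\[
(A_1-A_4)^2\kappa^2-2\big[(A_1-A_2)(A_3-A_4)+(A_1-A_3)(A_2-A_4)\big]\kappa+(A_2-A_3)^2,
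\]
which is how they are defined in \cite{BCRT}. We have $\alpha_2=1$ exactly when $\infty$ is a double solution of $R_1=1$, that is, when $A_1+A_4=A_2+A_3$. Since $\kappa>1$ at $\pm M^1_{a,b}$ and $\kappa=b^2/a^2<1$ at $\pm M^1_{b,a}$, we have proved the following.

\begin{thm}\label{t1}
The equilibria $\pm M^1_{a,b}$ are non-degenerate of center-center type and stable. The equilibria $\pm M^1_{b,a}$ are
\begin{itemize}
\item[\rm(i)] non-degenerate of saddle-saddle type and unstable if $b^2/a^2<\alpha_1$;
\item[\rm(ii)] degenerate and unstable if $b^2/a^2=\alpha_1$;
\item[\rm(iii)] non-degenerate of focus-focus type and unstable if $\alpha_1<b^2/a^2<\alpha_2$;
\item[\rm(iv)] degenerate and stable if $b^2/a^2=\alpha_2$;
\item[\rm(v)] non-degenerate of center-center type and stable if $b^2/a^2>\alpha_2$.
\end{itemize}
Cases {\rm(iv)} and {\rm(v)} are absent if and only if $\lambda_1^2+\lambda_4^2=\lambda_2^2+\lambda_3^2$.
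\end{thm}

\paragraph{Equilibria in $\ft_2$.}
On each arc, $R_2=d_1d_3/(d_2d_4)$ is $0$ at one end and $\infty$ at the other. So there is an inner root $\mu_+$ and an outer root $\mu_-$, and the type is center-saddle. If $\mu_-\ne\mu_0$, then \eqref{unstable} gives instability.

If $\mu_-=\mu_0$, then $M_e\in\fs_+\cup\fs_-$. By the symmetry $y\mapsto-y$ we may assume that $M_e$ is the point $(u,v)=(u^0,0)$, with $u^0$ on the second axis. Suppose that $M_e$ is stable on its orbit, and fix a small $\delta>0$. Solutions on the orbit that start close enough to $M_e$ satisfy $|u-u^0|<\delta$ for $t\ge0$. Since $\varepsilon:=|v|$ and $Bu\cdot v$ are conserved,
\begin{equation}\label{frozen}
Bu^0\cdot v(t)=Bu^0\cdot v(0)+O(\delta\varepsilon)\qquad(t\ge0).
\end{equation}
Here and below the implied constants depend only on $J$ and $M_e$.

Near $M_e$ the orbit is a graph over its tangent space $\{u_2=v_2=0\}$. Start at the point of this graph with $u_1=\rho>0$ small and $u_3=v_1=v_3=0$. Then $\varepsilon=|v_2(0)|=O(\rho^2)$. Also $\varepsilon\neq0$, because by \eqref{ellipsoid} the ratio $C_1/C_2$ takes different values at the points $(\rho,u_2,0)$ and $u^0$ of $\fs_+$. By \eqref{frozen}, $v_2$ keeps its sign and $|v_2|\ge\varepsilon/2$. Put $\gamma_1=(\beta_2^2-\beta_1^2)^{1/2}$, $\gamma_3=(\beta_3^2-\beta_2^2)^{1/2}$, and
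\[
W=\gamma_1(\beta_2u_1+\beta_3v_1)\pm\gamma_3(\beta_2u_3+\beta_1v_3),
\]
where $\pm$ is the sign of $v_2/\beta_2$. By \eqref{linear},
\[
\dot W=\gamma_1\gamma_3v_2(\gamma_3u_3\pm\gamma_1u_1)=\gamma_1\gamma_3\,|v_2/\beta_2|\,\big(W+O(\varepsilon)\big).
\]
For small $\rho$, the initial value $W(0)=\gamma_1\beta_2\rho$ dominates the error $O(\varepsilon)=O(\rho^2)$. Hence $|W|$ grows exponentially, which is impossible on a compact orbit.

\begin{thm}\label{t2}
Every point of $\ft_2\cap\Orb$ is a non-degenerate equilibrium of center-saddle type and is unstable.
\end{thm}

\paragraph{Equilibria in $\ft_3$.}
The function $R_3=d_1d_2/(d_3d_4)$ also runs from $0$ to $\infty$ on each arc. There is one inner and one outer root, now both with $\tau>0$, and \eqref{outer} applies.

\begin{thm}\label{t3}
Every point of $\ft_3\cap\Orb$ is a non-degenerate equilibrium of center-center type and is stable.
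\end{thm}

\paragraph{Equilibria in $\fs_\pm$.}
By \eqref{ellipsoid}, a non-empty intersection $\fs_\pm\cap\Orb$ is a set $Z$ as in Proposition \ref{stab}, with $\mu=\mu_0$. It is a pair of points of $\ft_1$ or $\ft_3$, or a pair of closed curves, or a single curve made of two circles that cross in $\ft_2$. Deleting the two crossing points does not change the distance to this last curve. Proposition \ref{stab} thus completes the classification.

\begin{thm}\label{curves}
Each connected component of $\fs_\pm\cap\Orb$ is stable as a set. A solution that starts near it, on the same orbit or on a neighboring one, remains near it.
\end{thm}

The estimate \eqref{frozen} also decides what happens along the curves.

\begin{thm}\label{drift}
Every equilibrium on $\Orb$ outside $\ft_1\cup\ft_2\cup\ft_3$ is unstable.
\end{thm}

\begin{proof}
We may assume that the equilibrium is $M_e=(u^0,0)\in\fs_+$, where $u^0$ has at least two non-zero components. Then $Bu^0\neq0$, since $\beta_2\beta_3\ne0$. By \eqref{ellipsoid}, the restrictions of $C_1,C_2$ to $\fs_+$ have independent differentials at $u^0$. The implicit function theorem gives points of the orbit with $v=\varepsilon Bu^0/|Bu^0|$ that tend to $M_e$ as $\varepsilon\to0^+$. If $M_e$ were stable on its orbit, then for any $\delta>0$ and small enough $\varepsilon$ the solution starting at such a point would satisfy $|u-u^0|<\delta$ and \eqref{frozen}.

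For each $j$ choose $k(j)\ne j$ with $u^0_{k(j)}\ne0$. By \eqref{linear} there is a linear function $f$ such that
\[
\dot f=\sum_j\frac{\beta_ju_j^0}{u^0_{k(j)}}\,u_{k(j)}v_j=Bu^0\cdot v+O(\delta\varepsilon)=\varepsilon\big(|Bu^0|+O(\delta)\big).
\]
For small $\delta$ this makes $f$ unbounded on a compact orbit, a contradiction.
\end{proof}

\end{document}
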